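\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eop}{\hfill$\Box$}

\title{A note on Lagrange multipliers\\ for integrals of soliton equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krichever and Zakharov described the critical points of the extended integrals of soliton equations on moduli spaces of curves carrying two real-normalized Abelian integrals $E$ and $Q$. We give a short self-contained proof of their theorem for any number of marked points. The Lagrange multipliers of the problem are assembled into two meromorphic differentials $\xi$ and $\eta$. By Stokes' formula, the differential of the Lagrange function is the quadratic differential $\eta\,dE-\xi\,dQ$, and the function whose existence the theorem asserts is $\xi/dE=\eta/dQ$. Common zeros of $dE$ and $dQ$ need no separate treatment.
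\end{abstract}

\section{Introduction}

Finite-gap solutions of a soliton equation have two descriptions. They are critical points of linear combinations of the integrals of motion, and they are built from an algebraic curve carrying a meromorphic function with prescribed poles \cite{nov,dmn}. Krichever and Zakharov \cite{kz} turned this correspondence into a theorem about the moduli space of curves, and found the additional conditions that appear when the periods of the solution are allowed to vary. In this note we derive their theorem from a single variational identity.

The KdV equation shows what the theorem says. Its stationary solutions correspond to the elliptic curves
\begin{equation}\label{ell}
Y^2=E^3-g_2E-g_3 .
\end{equation}
Up to constant factors, the integrals $H_{-1},H_1,H_3,\dots$ are the coefficients of the expansion at infinity of the quasi-momentum $Q$, the Abelian integral with real periods that grows as $\sqrt E$. This defines them for complex $g_2$ and $g_3$ as well. According to \cite{kz}, a curve (\ref{ell}) is a critical point of $\Re H_3$ at a fixed value of $H_{-1}$ exactly when
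\begin{equation}\label{boutroux}
\Im\oint_\gamma Y\,dE=0\quad\mbox{for every cycle }\gamma .
\end{equation}
This is the condition of Boutroux \cite{boutroux}. Its role in string equations, orthogonal polynomials and Hele-Shaw flows is reviewed in \cite{kz}.

The general result, Theorems 2.2 and 3.2 of \cite{kz}, concerns curves of any genus with two Abelian integrals $E$ and $Q$. The original proof, the only one we know of, uses the map of Whitham theory \cite{kr,kp,dzhamay} that sends a tangent vector $\delta$ to the multi-valued differential $(\delta Q|_E)\,dE$. It rests on a description of the image of this map, quoted from \cite{kp}. When $dE$ and $dQ$ have no common zeros, the variation of the Hamiltonian is tested against a basis of differentials with prescribed jumps. When they do, a series of Riemann--Roch dimension counts is needed.

We work in the cotangent space instead. The Lagrange multipliers are precisely the data that determine two ordinary meromorphic differentials $\xi$ and $\eta$, namely principal parts and imaginary parts of periods. Lagrange's condition turns out to be
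\begin{equation}\label{idea}
\eta\,dE=\xi\,dQ .
\end{equation}
It says that $\xi=Y\,dE$ and $\eta=Y\,dQ$ for one function $Y$, whose poles away from the marked points can then lie only at common zeros of $dE$ and $dQ$. Releasing a constraint sets its multiplier to zero, and this gives conditions such as (\ref{boutroux}). We need neither the results of \cite{kp}, nor differentials with jumps, nor the dimension counts. The tools are Stokes' formula and the classical existence of differentials with given principal parts.

The ingredients have a history. That the variation of a period is a product of two Abelian differentials goes back to Schiffer, Rauch and Ahlfors \cite{ss,rauch,ahlfors} (see \cite{wolpert} for a modern account), and our identity (\ref{main}) is a formula of this type. The test deformation we use is Schiffer's. Extracting a quadratic differential from an extremal problem by such variations is a classical method, applied to soliton equations in \cite{kamv,bt}. The expression of the variation of the Hamiltonian as a residue of $Y(\delta Q|_E)\,dE$ comes from \cite{kz}, and we rederive it below. For deformations preserving the periods of two differentials, and the role of common zeros in them, see also \cite{gk,cs,hos}. Our contribution is the reduction of the theorem to (\ref{idea}).

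\section{The one-point case}

We begin with one marked point, where the whole argument can already be seen.

Let $\Gamma$ be a compact Riemann surface of genus $g$. Cut it into a polygon $\bar\Gamma$ along a canonical system of cycles $A_i,B_i$. We write $\tau(\omega)\in\CC^{2g}$ for the vector of periods of a differential $\omega$ over these cycles, and we use the non-degenerate form
\[
\langle u,v\rangle=\sum_{i=1}^g\left(u_{A_i}v_{B_i}-u_{B_i}v_{A_i}\right).
\]

\noindent{\bf Definition.} A meromorphic differential $\omega$, or its Abelian integral, is {\it real-normalized} if $\Im\tau(\omega)=0$.

\begin{prop}\label{exist}
Prescribe principal parts at finitely many interior points of $\bar\Gamma$, with residues adding up to zero, and a vector $u\in\RR^{2g}$. Exactly one meromorphic differential $\omega$ on $\Gamma$ has these principal parts, no other poles, and $\Im\tau(\omega)=u$.
\end{prop}

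\noindent{\bf Proof.} Principal parts with total residue zero always belong to some meromorphic differential \cite[\S18]{forster}, which is unique up to a holomorphic one. If a holomorphic $\omega$ has real periods, then $\Im\int\omega$ is a single-valued harmonic function, so $\omega=0$. Thus $\Im\tau$ maps the holomorphic differentials, a space of real dimension $2g$, bijectively onto $\RR^{2g}$. \eop

\noindent{\bf Definition.} Two local coordinates $z,z'$ centered at a point have the same {\it $k$-jet} if $z'-z=O(z^{k+1})$. For $n\ge1$, we denote by $\cM=\cM_{g,1}(n)$ the moduli space of triples $p=(\Gamma,P,[z])$, where $[z]$ is an $(n+1)$-jet at $P\in\Gamma$.

Everything below is local on $\cM$, so we choose cycles avoiding $P$ and carry them to nearby curves. Fix a polynomial $q$ of degree $m$. By Prop.~\ref{exist}, the jet determines a real-normalized integral $E$ whose only pole is $P$ and whose branch on $\bar\Gamma$ is $z^{-n}+O(z)$ there. We always take for $z$ the {\it adapted} representative of the jet, the one for which $E=z^{-n}$ exactly. Let $Q$ be the real-normalized integral whose only pole is $P$ and whose branch on $\bar\Gamma$ is $q(z^{-1})+O(z)$ there. Both integrals solve non-degenerate linear problems and depend smoothly on $p$.

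The soliton integrals $H_j$ are defined by $Q\,dE=\sum_jH_jz^{j-1}dz$. In other words,
\begin{equation}\label{exp}
E=z^{-n},\qquad Q=-\frac1n\sum_{j\ge-n-m}H_jz^{n+j}.
\end{equation}
For $k\ge0$ we also write $T_k=H_{-k}$. The $T_k$ with $k\ge n$ are determined by $q$, and so are constant on $\cM$. Put $\tau^E=\tau(dE)$ and $\tau^Q=\tau(dQ)$. These are functions with values in $\RR^{2g}$. Through $p$ pass four level sets, defined by fixing the following {\it constraints}:
\[
\begin{array}{llll}
\Lambda: & T_1,\dots,T_{n-1};\qquad & \cL_E: & T_1,\dots,T_{n-1},\ \tau^E;\\[2pt]
\cL_Q: & T_1,\dots,T_{n-1},\ \tau^Q;\qquad & \cL: & T_1,\dots,T_{n-1},\ \tau^E,\ \tau^Q.
\end{array}
\]

\noindent{\bf Definition.} As in \cite{kz}, the tangent space of a level set is the common kernel of the differentials of its constraints, whether or not these are independent. A point is {\it critical} for a function on the level set if the differential of the function vanishes on this space.

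Given complex numbers $h_j=c_j-id_j$, consider the Hamiltonian
\[
\cH=\sum_{j=1}^M\left(c_j\Re H_j+d_j\Im H_j\right)=\Re\sum_{j=1}^Mh_jH_j .
\]
Let $D$ be the divisor of common zeros of $dE$ and $dQ$, each taken with the smaller of its two multiplicities.

\begin{theo}[Krichever--Zakharov]\label{th1}
Let $p=(\Gamma,P,[z])\in\cM$, and consider the following conditions on a meromorphic function $Y$ on $\Gamma$:
\begin{itemize}
\item[(i)] $Y=\sum_{j=1}^Mh_jz^{-j}+O(z)$ near $P$, and the other poles of $Y$ are bounded by $D$;
\item[(ii)] $Y\,dE$ is real-normalized;
\item[(iii)] $Y\,dQ$ is real-normalized.
\end{itemize}
Then $p$ is a critical point of $\cH$

\noindent{\bf A.} on $\cL$ if and only if some $Y$ satisfies (i);

\noindent{\bf B.} on $\cL_E$ if and only if some $Y$ satisfies (i) and (ii);

\noindent{\bf C.} on $\cL_Q$ if and only if some $Y$ satisfies (i) and (iii);

\noindent{\bf D.} on $\Lambda$ if and only if some $Y$ satisfies (i), (ii) and (iii).
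\end{theo}

\noindent{\bf Example: the curves (\ref{ell}).} Take $n=2$, $q(t)=t$, $P=\infty$ and $\cH=\Re H_3$. The function $Y=z^{-3}-\frac12g_2z+\cdots$ satisfies (i). The differential $dQ=(E+{\rm const})\,dE/2Y$ vanishes at no more than one of the three simple zeros of $dE$. Hence $\deg D\le1$, and no other function satisfies (i). Part B is therefore the condition (\ref{boutroux}). The proof will show that the coefficient $-\frac12g_2$ is the Lagrange multiplier of $T_1$.

All four parts of the theorem, in both directions, follow from one proposition.

\begin{prop}\label{key}
Let $\xi$ and $\eta$ be meromorphic differentials on $\Gamma$, holomorphic away from $P$. Let $\sum_jy_jz^{-j}$ be the Laurent series of $Y=\xi/dE$ at $P$, and suppose that $\eta-Y\,dQ$ has at most a simple pole at $P$. Put
\begin{equation}\label{uv}
u=\frac1{2\pi}\Im\tau(\eta),\qquad v=\frac1{2\pi}\Im\tau(\xi).
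\end{equation}
Regarding $y_j,u,v$ as constants, define a function on a neighborhood of $p$ in $\cM$ by the finite sum
\begin{equation}\label{F}
F=\Re\sum_jy_jH_j+\langle\tau^E,u\rangle-\langle\tau^Q,v\rangle .
\end{equation}
Then $dF=0$ at $p$ if and only if $\eta=Y\,dQ$.
\end{prop}

\noindent{\bf Proof.} Let $\Gamma_t$ be a smooth path in $\cM$ through $p$, and let a dot denote $\partial/\partial t$ at $t=0$. Choose representatives of the jets, smooth in $t$ and equal to $z$ at $t=0$. Identify $\Gamma_t$ with $\Gamma$ by a smooth family of diffeomorphisms that carries these representatives to $z$ near $P$. (Lift $\partial/\partial t$ to the family by a partition of unity and take its flow.) In a local coordinate $w$ of $\Gamma$, the Cauchy--Riemann equation of $\Gamma_t$ reads $f_{\bar w}=(t\mu+O(t^2))f_w$, where $\mu$ vanishes near $P$. Therefore
\begin{equation}\label{cr}
\dot E_{\bar w}=\mu E_w,\qquad \dot Q_{\bar w}=\mu Q_w .
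\end{equation}
For a quadratic differential $\Phi=\phi\,dw^2$, write $(\mu,\Phi)=\int_\Gamma\mu\phi\,d\bar w\wedge dw$. We claim that
\begin{equation}\label{main}
\dot F=\frac1{2\pi}\Im\,(\mu,\ \eta\,dE-\xi\,dQ).
\end{equation}

First we compute at $P$. If $z_t$ is the adapted coordinate of $\Gamma_t$, then (\ref{exp}) gives $\dot E=E_z\dot z$ and $\dot Q=Q_z\dot z-\frac1n\sum_j\dot H_jz^{n+j}$. Consequently
\[
\dot Q\,dE-\dot E\,dQ=\sum_j\dot H_jz^{j-1}dz .
\]
Since $z$ represents the jet for every $t$, we have $E_t=z^{-n}+O(z)$. So $\dot E$ vanishes at $P$, and $\dot E\,(\eta-Y\,dQ)$ has no residue there. It follows that
\begin{equation}\label{res}
\Res_P\,(\dot Q\,\xi-\dot E\,\eta)=\Res_P\,Y(\dot Q\,dE-\dot E\,dQ)=\sum_jy_j\dot H_j .
\end{equation}

Next we apply Stokes' formula to $\dot E\,\eta$ and $\dot Q\,\xi$ on $\bar\Gamma$ with a small disc about $P$ removed. The functions $\dot E$ and $\dot Q$ have the additive periods $\dot\tau^E$ and $\dot\tau^Q$, so the sides of the polygon pair off as in Riemann's bilinear relations. By (\ref{cr}),
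\begin{equation}\label{stokes}
\begin{aligned}
(\mu,\eta\,dE)&=\langle\dot\tau^E,\tau(\eta)\rangle-2\pi i\Res_P\dot E\,\eta,\\
(\mu,\xi\,dQ)&=\langle\dot\tau^Q,\tau(\xi)\rangle-2\pi i\Res_P\dot Q\,\xi .
\end{aligned}
\end{equation}
Subtract, insert (\ref{res}), and take imaginary parts. Since $\dot\tau^E$ and $\dot\tau^Q$ are real, the result is (\ref{main}).

Put $\Phi=\eta\,dE-\xi\,dQ=(\eta-Y\,dQ)\,dE$. If $\Phi=0$, then $dF=0$ by (\ref{main}). For the converse, take a coordinate disc $|w|<2$ away from $P$, centered at an arbitrary point of $\Gamma\setminus\{P\}$. Let $c\in\CC$, and let $s$ be a smooth function on the disc that equals $c/w$ for $|w|\ge1$. For small $t$, declare $w+ts$ to be the holomorphic coordinate on the disc, and keep the old complex structure outside $\{|w|\le1\}$. The two structures agree on the overlap, so we obtain a path in $\cM$. For this path $\mu=s_{\bar w}$ is supported in $|w|\le1$, and
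\[
(\mu,\Phi)=\oint_{|w|=1}s\phi\,dw=2\pi i\,c\,\phi(0),\qquad \dot F=\Re\,(c\,\phi(0)).
\]
If $dF=0$, then $\phi(0)=0$ because $c$ is arbitrary. Hence $\Phi=0$. \eop

\noindent{\bf Proof of Theorem \ref{th1}.} A linear form vanishes on the common kernel of finitely many others exactly when it is a linear combination of them. Thus $p$ is critical if and only if the Lagrange function
\begin{equation}\label{lag}
G=\cH+\Re\sum_{k=1}^{n-1}\lambda_kT_k+\langle\tau^E,u\rangle-\langle\tau^Q,v\rangle
\end{equation}
has $dG=0$ at $p$ for some $\lambda_k\in\CC$ and $u,v\in\RR^{2g}$ subject to
\begin{equation}\label{cases}
v=0\ \mbox{ in parts B and D},\qquad u=0\ \mbox{ in parts C and D}.
\end{equation}
Put
\[
y=\sum_{j=1}^Mh_jz^{-j}+\sum_{k=1}^{n-1}\lambda_kz^k .
\]
Since the $T_k$ with $k\ge n$ are constant, the function (\ref{F}) differs from $G$ by a constant whenever $Y=y+O(z^n)$ and (\ref{uv}) holds. Note also that the poles of a function $Y$ away from $P$ are bounded by $D$ exactly when both $Y\,dE$ and $Y\,dQ$ are holomorphic away from $P$.

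Suppose that $Y$ satisfies the conditions of one of the four parts. Take $\xi=Y\,dE$ and $\eta=Y\,dQ$. Define the $\lambda_k$ by $Y=y+O(z^n)$, and define $u,v$ by (\ref{uv}). Condition (ii) says that $v=0$ and condition (iii) says that $u=0$, so (\ref{cases}) holds. Prop.~\ref{key} gives $dG=0$, and $p$ is critical.

Conversely, let $p$ be critical, with multipliers $\lambda_k,u,v$. The differential $y\,dE$ has no residue at $P$, because $y$ has no $z^n$ term. By Prop.~\ref{exist}, there is a differential $\xi$, holomorphic away from $P$, with the principal part of $y\,dE$ and with $\Im\tau(\xi)=2\pi v$. Then $Y=\xi/dE=y+O(z^{n+1})$. In the same way there is a differential $\eta$, holomorphic away from $P$, with $\Im\tau(\eta)=2\pi u$, whose principal part at $P$ is that of $Y\,dQ$ with the residue term deleted. Since $dG=0$, Prop.~\ref{key} gives $\eta=Y\,dQ$. Thus $Y\,dE=\xi$ and $Y\,dQ=\eta$ are both holomorphic away from $P$, which proves (i). Finally, (\ref{cases}) gives (ii) and (iii) in the parts that require them. \eop

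\noindent{\bf Remark.} For $\cH=0$, the last paragraph turns any linear relation among the differentials of the constraints into a function $Y$ that vanishes at $P$ and has poles bounded by $D$. If $h^0(\Gamma,D)=1$, for instance if $D=0$, then $Y=0$ and all the multipliers vanish. Near such points the four level sets are therefore smooth, and ``critical'' has its usual meaning.

\section{The $N$-point case}

With several marked points the proof is the same, with a sum of residues in place of a single one. We first fix the notation.

Let $n_1,\dots,n_N\ge1$. Now $\cM=\cM_{g,N}({\bf n})$ is the moduli space of curves $\Gamma$ with distinct points $P_1,\dots,P_N$, an $(n_1+1)$-jet $[z_1]$ at $P_1$, and an $n_\alpha$-jet $[z_\alpha]$ at $P_\alpha$ for each $\alpha\ge2$. Fix polynomials $q_\alpha$ of degrees $m_\alpha$, with $q_\alpha(0)=0$ for $\alpha\ge2$, and imaginary numbers $R_\alpha$ with sum zero. Choose the cycles $A_i,B_i$ to avoid the marked points, and join $P_1$ to the other marked points by paths inside $\bar\Gamma$. Branches of integrals are continued along these paths. These choices, and the branches of the logarithms below, are carried continuously to nearby curves.

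Let $E$ be the real-normalized integral, regular away from the marked points, that equals $z_1^{-n_1}+O(z_1)$ at $P_1$ and $z_\alpha^{-n_\alpha}+O(1)$ at the other $P_\alpha$. We use the adapted coordinates, for which $E=z_\alpha^{-n_\alpha}$. Let $Q$ be the real-normalized integral, regular away from the marked points, such that $Q-q_\alpha(z_\alpha^{-1})-R_\alpha\log z_\alpha$ is holomorphic at each $P_\alpha$ and vanishes there for $\alpha=1$. The coefficients $H_{\alpha,j}$ and $T_{\alpha,k}=H_{\alpha,-k}$ of $Q\,dE$ are given by
\begin{equation}\label{expN}
E=z_\alpha^{-n_\alpha},\qquad Q=R_\alpha\log z_\alpha-\frac1{n_\alpha}\sum_jH_{\alpha,j}\,z_\alpha^{n_\alpha+j}.
\end{equation}
Put $r_1=n_1-1$, and $r_\alpha=n_\alpha$ for $\alpha\ge2$. The $T_{\alpha,k}$ with $k>r_\alpha$ are constant on $\cM$.

The constraints of the level set $\Lambda'$ are the $T_{\alpha,k}$ with $1\le k\le r_\alpha$. Adding $T_{2,0},\dots,T_{N,0}$ to them defines $\Lambda$. As in \cite{kz}, the function $T_{1,0}$ is left out. Adding further $\tau^E$, or $\tau^Q$, or both, defines $\cL_E$, $\cL_Q$ and $\cL$ respectively. For finitely many complex numbers $h_{\alpha,j}$, $j\ge1$, let
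\[
\cH=\Re\sum_{\alpha,j}h_{\alpha,j}H_{\alpha,j}.
\]

\begin{theo}[Krichever--Zakharov]\label{thN}
Parts {\bf A}--{\bf D} of Theorem \ref{th1} hold on $\cM_{g,N}({\bf n})$, with (i) replaced by the following condition:
\begin{itemize}
\item[(i)] $Y-\sum_jh_{\alpha,j}z_\alpha^{-j}$ is holomorphic at $P_\alpha$ for every $\alpha$ and vanishes there for $\alpha=1$, and the poles of $Y$ away from the marked points are bounded by $D$.
\end{itemize}
\noindent{\bf E.} A point is critical for $\cH$ on $\Lambda'$ if and only if some $Y$ satisfies (i), (ii), (iii) and $Y=\sum_jh_{\alpha,j}z_\alpha^{-j}+O(z_\alpha)$ at every $P_\alpha$.
\end{theo}

Theorem 3.2 of \cite{kz} is the case of imaginary coefficients $h_{\alpha,j}=-id_{\alpha,j}$ and $m_\alpha\le n_\alpha$ for $\alpha\ge2$, with $Y$ replaced by $-Y$. These restrictions are made there for global reasons. Criticality is a local property, and we do not need them.

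\noindent{\bf Remark.} The differentials $Y\,dE$ and $Y\,dQ$ may now have residues, so it matters which cycles represent $H_1(\Gamma,\mathbb Z)$ in (ii) and (iii). We use the chosen $A_i,B_i$, as does the proof in \cite{kz}. Small loops about the marked points cannot be included. To see this, take $g=0$, $P_1=\infty$, $P_2=0$, $n_1=n_2=1$, $q_1(t)=t$, $q_2=0$ and $R_1=R_2=0$. Then $E=w+b+a/w$ and $Q=w+b$. The constraints $T_{2,1}=-b$ and $T_{2,0}=-a$ are coordinates on $\cM$, so every point is critical on $\Lambda$. For $\cH=\Im H_{1,1}$, the only function satisfying (i) is $Y=-i(w+b)$. The integral of $Y\,dE$ around $P_2$ is $-2\pi a$, which need not be real.

For meromorphic differentials defined near the marked points, write $\omega\sim\omega'$ if $\omega-\omega'$ has at most a simple pole at $P_1$ and is holomorphic at $P_2,\dots,P_N$. By Prop.~\ref{exist}, for any $\omega'$ there is a differential $\omega\sim\omega'$ on $\Gamma$, holomorphic away from the marked points, with any prescribed $\Im\tau(\omega)$. Indeed, the residue at $P_1$ is free and can be used to make the total residue zero.

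\begin{prop}\label{keyN}
Let $\xi$ and $\eta$ be meromorphic differentials on $\Gamma$, holomorphic away from the marked points. Let $\sum_jy_{\alpha,j}z_\alpha^{-j}$ be the Laurent series of $Y=\xi/dE$ at $P_\alpha$, and suppose that $\eta\sim Y\,dQ$. With $u,v$ given by (\ref{uv}), the function
\[
F=\Re\sum_{\alpha,j}y_{\alpha,j}H_{\alpha,j}+\langle\tau^E,u\rangle-\langle\tau^Q,v\rangle
\]
has $dF=0$ at $p$ if and only if $\eta=Y\,dQ$.
\end{prop}

\noindent{\bf Proof.} Identify the curves of a path with $\Gamma$ as before, now keeping representatives of all $N$ jets fixed. Then $\dot E$ is holomorphic at every $P_\alpha$ and vanishes at $P_1$. Hence $\dot E\,(\eta-Y\,dQ)$ has no residue at any marked point. Because the $R_\alpha$ are constant, $\dot Q$ is single-valued on $\bar\Gamma$, and (\ref{expN}) gives
\[
\dot E=E_{z_\alpha}\dot z_\alpha,\qquad
\dot Q=Q_{z_\alpha}\dot z_\alpha-\frac1{n_\alpha}\sum_j\dot H_{\alpha,j}\,z_\alpha^{n_\alpha+j},
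\]
with no logarithmic term. So (\ref{res}) holds at each $P_\alpha$, and (\ref{stokes}) holds with $\sum_\alpha\Res_{P_\alpha}$ in place of $\Res_P$. This proves (\ref{main}). The last paragraph of the proof of Prop.~\ref{key} applies unchanged, with the disc chosen away from all the marked points. \eop

\noindent{\bf Proof of Theorem \ref{thN}.} Let $I$ be the set of pairs $(\alpha,k)$ for which $T_{\alpha,k}$ is a constraint. A point is critical if and only if $dG=0$ there for some function
\[
G=\cH+\Re\sum_{(\alpha,k)\in I}\lambda_{\alpha,k}T_{\alpha,k}+\langle\tau^E,u\rangle-\langle\tau^Q,v\rangle
\]
with $v=0$ in parts B, D, E and $u=0$ in parts C, D, E. Near $P_\alpha$ put
\[
y=\sum_jh_{\alpha,j}z_\alpha^{-j}+\sum_{k:\,(\alpha,k)\in I}\lambda_{\alpha,k}z_\alpha^k .
\]
A constant term occurs here only for $\alpha\ge2$ in parts A--D. Hence, in each of the five parts, $Y$ has the required form at the marked points exactly when, for some $\lambda_{\alpha,k}$,
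\begin{equation}\label{Yy}
Y=y+O(z_\alpha^{r_\alpha+1})\quad\mbox{at every }P_\alpha .
\end{equation}
Condition (\ref{Yy}) is the same as $Y\,dE\sim y\,dE$. Together with (\ref{uv}), it makes $F-G$ constant.

Given $Y$ as in the theorem, take $\xi=Y\,dE$ and $\eta=Y\,dQ$, and define the multipliers by (\ref{Yy}) and (\ref{uv}). Conditions (ii) and (iii) make $v$ and $u$ vanish where required, and Prop.~\ref{keyN} gives $dG=0$.

Conversely, suppose that $dG=0$. Choose $\xi\sim y\,dE$ with $\Im\tau(\xi)=2\pi v$, put $Y=\xi/dE$, and choose $\eta\sim Y\,dQ$ with $\Im\tau(\eta)=2\pi u$, both differentials being holomorphic away from the marked points. Then (\ref{Yy}) holds, and Prop.~\ref{keyN} gives $\eta=Y\,dQ$. So the remaining poles of $Y$ are bounded by $D$. Finally, (ii) holds when $v=0$, and (iii) holds when $u=0$. \eop

\end{document}
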